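\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Exact asymptotics for reinforced random walks\\ and the $\mathbb H^{2|2}$ model on strips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The edge-reinforced random walk and the vertex-reinforced jump process are known to be exponentially localized on strips. We determine the exact asymptotics. For every finite connected cross-section and every strength of the reinforcement, the probability of reaching distance $n$ before returning to the start is asymptotic to a constant times $\gamma^n n^{-3/2}$. The same holds for the probability of transmission through a wire of length $n$, which is the conductance of Zirnbauer's hyperbolic sigma model. Both results come from a local limit theorem for the effective weight of the wire. Its limiting measure is explicit and, up to a constant factor, the same for all cross-sections and all weights.
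\end{abstract}

\section{Introduction and main results}

The vertex-reinforced jump process (VRJP), first studied in \cite{dv}, is a random motion on a graph which favors the places where it has already spent time. Let every edge $e$ of a locally finite connected graph carry a weight $W_e>0$, and put $W_{ij}=0$ if $ij$ is not an edge. The process starts at a vertex $o$. If it is at $i$ at time $t$, it jumps to $j$ at rate
\[ W_{ij}\,(1+\ell_j(t))\ , \]
where $\ell_j(t)$ is the time spent at $j$ so far. The weights may be random. We write $\PP^W,\E^W$ if they are fixed, and $\PP,\E$ if they are averaged. For independent weights with distributions $\mathrm{Gamma}(\alpha_e,1)$, the sequence of visited vertices is under $\PP$ the \emph{edge-reinforced random walk} (ERRW) of Coppersmith and Diaconis, see \cite[Theorem 1]{st}. This walk chooses an edge $e$ with probability proportional to $\alpha_e$ plus the number of its earlier crossings.

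On a finite connected graph $\Lambda$ the process is governed by a random environment $u=(u_i)_{i\in\Lambda}$ with $u_o=0$. Define conductances and their tree polynomial by
\[ c_{ij}=W_{ij}e^{u_i+u_j}\ ,\qquad D=\sum_T\prod_{ij\in T}c_{ij}\ , \]
where $T$ runs through the spanning trees of $\Lambda$. Sabot and Tarr\`es \cite[Theorem 2]{st} showed that
\begin{equation}\label{mu}
\mu^W(du)=\exp\Big(-\sum_{\text{edges }ij}W_{ij}\big(\cosh(u_i-u_j)-1\big)\Big)\sqrt D\ \prod_{i\ne o}\frac{e^{-u_i}du_i}{\sqrt{2\pi}}
\end{equation}
is a probability measure with the following property. In the time scale in which the local time at $i$ is $(1+\ell_i)^2-1$, the VRJP is the $\mu^W$-mixture of the Markov processes with jump rates $\frac12W_{ij}e^{u_j-u_i}$. In particular, given $u$, the visited vertices form the reversible walk with conductances $c_{ij}$. The measure \eqref{mu} is also a marginal of the supersymmetric sigma model $\mathbb H^{2|2}$, which Zirnbauer \cite{z91} introduced as a model of Anderson localization, see \cite{dsz}.

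We consider the strip $\mathbb Z\times G$, where $G$ is a finite connected graph with vertex set $V$. The set $\{k\}\times V$ is called \emph{level} $k$. Edges within a level are \emph{vertical}, and the edges from $(k,v)$ to $(k+1,v)$, $v\in V$, form \emph{gap} $k$.

Recurrence and exponential bounds for the ERRW on such graphs were obtained by Merkl and Rolles \cite{mr05,ro,mr09}. For the sigma model and the VRJP, exponential upper bounds are due to Disertori and Spencer \cite{ds} on the line, and to Disertori, Merkl and Rolles \cite{dmr} on all strips at all temperatures. A more precise behavior is suggested by the one-dimensional continuum sigma models, which Zirnbauer solved by Fourier analysis \cite{z91,z92}. There the mean conductance of a localized wire of length $n$ decays like $n^{-3/2}e^{-cn}$. If $G$ is a single point, $u$ has independent increments and such asymptotics are accessible by classical fluctuation theory. On a wider strip the factor $\sqrt D$ couples all levels, and as far as we know only exponential bounds have been available. We prove the $n^{-3/2}$ law for every $G$ under the following conditions.

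\paragraph{Assumption A1.} {\em The weights on $\mathbb Z\times G$ are independent and strictly positive. Their distribution is invariant under the shift $(k,v)\mapsto(k+1,v)$.}

\paragraph{Assumption A2.} {\em For every edge $e$ and every $p\ge1$}
\[ \E[W_e^p]<\infty\qquad\text{\em and}\qquad \E[\log(1+1/W_e)]<\infty\ . \]

\noindent
These assumptions cover the VRJP with any constant weight and the ERRW with any constant initial weight. The logarithmic moment is needed only for Theorem \ref{escape}.

We allow general boundary conditions. A \emph{cap} is a finite connected graph which contains a copy of $G$, has one marked vertex, and carries positive random weights with finite moments of all orders. The joint distribution of these weights is arbitrary. A \emph{wire} of length $n\ge1$ consists of a left cap whose copy of $G$ is level $0$, a right cap whose copy of $G$ is level $n$, and the part of the strip between them. The edges of this part, those in the gaps $0,\ldots,n-1$ and in the levels $1,\ldots,n-1$, are the \emph{bulk edges}. The two caps and the bulk are independent. The marked vertices are $o$ on the left and $x$ on the right. The simplest example is the \emph{plain cap}, which is one level of the strip with a fixed vertex $v_0\in V$ marked.

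Let the VRJP on the wire be killed at rate $h>0$ while it is at $o$, and at rate $h'>0$ while it is at $x$. Let $\mathcal T_n$ be the event of \emph{transmission}, that is, of being killed at $x$. In the language of the sigma model, $\PP(\mathcal T_n)$ is $h'$ times the two-point function between $o$ and $x$ with pinning $h$ and $h'$ at these vertices, compare \cite{bhs}. It is the conductance of the wire. Let $f_{h,h'}(w)$ be the probability of transmission through a single edge $ox$ of weight $w$. With the modified Bessel function $K_0$ define the measure
\[ \nu(dw)=w^{-3/2}e^{-w}K_0(w)\,dw\ ,\qquad w>0\ . \]

\begin{theorem}\label{trans}
Under Assumptions A1 and A2 there are a number $0<\gamma<1$, which does not depend on the caps, and a number $0<\theta<\infty$ such that for all $h,h'>0$, as $n\to\infty$,
\[ \PP(\mathcal T_n)\ \sim\ \theta\,\gamma^nn^{-3/2}\int f_{h,h'}\,d\nu\ . \]
The integral is positive and finite.
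\end{theorem}

Thus the dependence on $h$ and $h'$ is the same for all strips. To explain this, let $\mathcal C$ be the effective conductance between $o$ and $x$ in the network $(c_{ij})$, and define the \emph{effective weight}
\[ w=e^{-u_x}\,\mathcal C\ . \]
Observed at $o$ and $x$ only, the process is a VRJP on a single edge with this random weight. For a wire of length $n$ we denote it by $w_n$.

\begin{theorem}\label{local}
Assume A1 and A2. Let $f:(0,\infty)\to\R$ be continuous with $|f(w)|\le C(w^\sigma+w^p)$ for some $C>0$ and $\frac12<\sigma\le p$. Then, with $\gamma$ and $\theta$ as above,
\[ \gamma^{-n}n^{3/2}\,\E[f(w_n)]\ \to\ \theta\int f\,d\nu\ . \]
In particular, the distribution of $w_n$ given $\mathcal T_n$ converges weakly to the probability measure proportional to $f_{h,h'}\,d\nu$.
\end{theorem}

The restriction $\sigma>\frac12$ is sharp. At $\sigma=\frac12$ the moments of $w_n$ undergo a phase transition.

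\begin{theorem}\label{regimes}
Under Assumptions A1 and A2 there is an analytic, strictly log-convex function $\lambda$ on $(0,1)$, not depending on the caps, with $\lambda(\sigma)=\lambda(1-\sigma)$ and $\lambda(\frac12)=\gamma$, such that
\[ \E[e^{\sigma u_x}]\ \sim\ A(\sigma)\lambda(\sigma)^n\ ,\qquad 0<\sigma<1\ , \]
and
\[ \E[w_n^\sigma]\ \sim\ \theta_\sigma\cdot\begin{cases}\lambda(\sigma)^n&\text{for }0<\sigma<\frac12\ ,\\ \gamma^nn^{-1/2}&\text{for }\sigma=\frac12\ ,\\ \gamma^nn^{-3/2}&\text{for }\sigma>\frac12\ .\end{cases} \]
The constants $A(\sigma)$ and $\theta_\sigma$ are positive and finite.
\end{theorem}

Our last theorem concerns the infinite strip. It involves only the sequence of visited vertices and therefore applies to the ERRW.

\begin{theorem}\label{escape}
Assume A1 and A2. Start the process on $\mathbb Z\times G$ or on $\mathbb N_0\times G$ at a vertex $o$ of level $0$. Then there is a constant $0<\theta'<\infty$ such that
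\[ \PP(\text{level $n$ is reached before the first return to $o$})\ \sim\ \theta'\gamma^nn^{-3/2}\ . \]
\end{theorem}

For a one-point cross-section $\gamma=\E[\sqrt{2W/\pi}\,e^WK_0(W)]$. In general we have no closed formula, and $\gamma$ is determined by the renewal equation \eqref{root} below.

The proofs use the change of measure with density proportional to $e^{u_x/2}$, which removes the drift of $u$. This device, and three regimes as in Theorem \ref{regimes}, are familiar from subcritical branching processes in random environment \cite{gkv,abkv}. The main work is to show that under the new measure the wire splits into independent pieces whose lengths have exponential tails. For this we combine the extension of \eqref{mu} by a Gaussian field and a spanning tree, as in \cite{dmr}, with Poudevigne's monotonicity theorem \cite{po} and a splitting in the manner of Nummelin \cite{nu}. The resulting renewal equation is treated as in Ornstein--Zernike theory \cite{civ}. We then recover the distribution of $w_n$ from that of $u_x$ by an exact inversion, an elementary counterpart of the Fourier analysis in \cite{z91}.

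Section 2 collects facts on the environment of an arbitrary finite graph. In Section 3 we construct the renewal structure. The first three theorems are proved in Section 4, and the last one in Section 5.

\section{Results on the environment}

In this section $\Lambda$ is a finite connected graph with vertices $o\ne x$. The weights are fixed unless we say otherwise.

\paragraph{2.1 The effective weight.} For a single edge of weight $w$ the measure \eqref{mu} has the density
\[ q_w(u)=\sqrt{\frac w{2\pi}}\,\exp\Big(-w(\cosh u-1)-\frac u2\Big)\ . \]
The next lemma is a form of the conditioning property of the potential of Sabot, Tarr\`es and Zeng \cite{stz}, which was found in \cite{sz,lw}. We include a direct proof.

\begin{lemma}\label{two}
Given the effective weight $w$, the random variable $u_x$ has the density $q_w$.
\end{lemma}

\begin{proof}
Let $U=\Lambda\setminus\{o,x\}$, which we may assume to be non-empty, and fix $u_x$. For $i\in U$ put $\beta_i=\sum_jW_{ij}e^{u_j-u_i}$, $\eta_i=W_{io}$ and $\eta_i'=W_{ix}$. Let $H$ be the matrix $(\beta_i\delta_{ij}-W_{ij})_{i,j\in U}$. Then
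\begin{equation}\label{harm} H\,(e^{u_i})_{i\in U}=\eta+e^{u_x}\eta'\ . \end{equation}
The matrix $(e^{u_i}H_{ij}e^{u_j})$ is the Laplacian of the network restricted to $U$, so $H$ is positive definite. Conversely, suppose that $\beta$ makes $H$ positive definite. Since the off-diagonal entries of $H$ are non-positive, $H^{-1}$ has non-negative entries, and they are positive within each component of $U$. Every component is adjacent to $o$ or $x$. Hence \eqref{harm} has a unique solution $(u_i)_{i\in U}$. So $(u_i)_{i\in U}\mapsto\beta$ is a bijection onto a set which does not depend on $u_x$. Its Jacobian has absolute value $\det H$, because $\partial\beta_i/\partial u_j=-e^{-u_i}H_{ij}e^{u_j}$.

Schur complementation and the matrix-tree theorem give
\[ \mathcal C=e^{u_x}\big(W_{ox}+\langle\eta,H^{-1}\eta'\rangle\big)\ ,\qquad D=\mathcal C\,\det H\prod_{i\in U}e^{2u_i}\ . \]
Thus $w$ is a function of $\beta$, and $\sqrt D\prod_{i\neq o}e^{-u_i}=\sqrt{w\det H}\,e^{-u_x/2}$. Moreover, by \eqref{harm},
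\[ \sum_{\text{edges }ij}W_{ij}\cosh(u_i-u_j)=\tfrac12\Big(\sum_{i\in U}\beta_i+\langle\eta,H^{-1}\eta\rangle+\langle\eta',H^{-1}\eta'\rangle\Big)+w\cosh u_x\ . \]
The joint density of $(\beta,u_x)$ is therefore a function of $\beta$ times $q_w(u_x)$.
\end{proof}

The lemma remains true for random weights. Since $e^{u/2}q_w(u)$ is even in $u$, it implies
\begin{equation}\label{sym} \E[e^{\sigma u_x}]=\E[e^{(1-\sigma)u_x}]\le1\ ,\qquad 0\le\sigma\le1\ , \end{equation}
and $\E[e^{u_x}\mid w]=1$.

\paragraph{2.2 Hyperbolic coordinates.} Given $u$, let $(s_i)$ be the Gaussian field with $s_o=0$ and density proportional to $\exp(-\frac12\sum_{\text{edges }ij}c_{ij}(s_i-s_j)^2)$. Independently choose a spanning tree $T$ with probability $D^{-1}\prod_{ij\in T}c_{ij}$. For $i\ne o$ let $i^*$ be the neighbor of $i$ on the path in $T$ from $i$ to $o$.

We regard $z_i=(u_i,s_i)$ as a point of the hyperbolic plane. Its distance and its (normalized) area are given by
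\[ \cosh d(z,z')=\cosh(u-u')+\tfrac12e^{u+u'}(s-s')^2\ ,\qquad dz=\frac{e^u\,du\,ds}{2\pi}\ . \]
Note that $|u-u'|\le d(z,z')$. For an edge $e=ij$ put $B_e=\cosh d(z_i,z_j)-1$. The Gaussian density contributes a second factor $\sqrt D$, so the joint distribution of $(z,T)$ is
\begin{equation}\label{joint} \prod_ee^{-W_eB_e}\ \prod_{i\ne o}W_{ii^*}\,e^{u_{i^*}-u_i}\,dz_i\ ,\qquad z_o=0:=(0,0)\ . \end{equation}
The maps $(u,s)\mapsto(u+a,e^{-a}s+b)$ form a group which acts simply transitively. They preserve $d$, $dz$ and differences of $u$-coordinates. We refer to this as \emph{invariance}.

\paragraph{2.3 Some estimates.} For $0\le\sigma\le1$ let $F(W)=\E^W[e^{\sigma u_x}]$.

\begin{lemma}\label{mono}
For every edge $e$, $F(W)$ is non-decreasing in $W_e$ and $F(W)/\sqrt{W_e}$ is non-increasing in $W_e$. For every set $S$ of edges
\begin{equation}\label{ward} \E^W\Big[e^{\sigma u_x}\prod_{e\in S}e^{W_eB_e/2}\Big]\le2^{|S|}F(W)\ . \end{equation}
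\end{lemma}

\begin{proof}
Poudevigne's theorem states that $\E^W[\phi(e^{u_x})]$ is non-increasing in each weight whenever $\phi$ is convex. See \cite[Theorem 6]{po}, where $e^{u_x}$ is written as a ratio of Green functions according to \cite{stz}. The choice $\phi(y)=-y^\sigma$ gives the first claim. The second one is read off from \eqref{mu}, since both $D/W_e$ and the exponential factor are non-increasing in $W_e$. Finally, let $W'$ arise from $W$ by halving the weights in $S$. By \eqref{joint} the left-hand side of \eqref{ward} is at most $2^{|S|}F(W')$, and $F(W')\le F(W)$.
\end{proof}

\begin{lemma}\label{mom}
Let the weights be random, those at $o$ having finite moments of all orders. Then for $p\in\mathbb N$ and real $\rho\ne0$
\[ \E[w^p]\le C_p\ ,\qquad\big|\E[e^{(1/2+\mathrm i\rho)u_x}]\big|\le C_p|\rho|^{-p}\ , \]
where $C_p$ depends only on $p$ and on the distribution of the weights at $o$.
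\end{lemma}

\begin{proof}
By Jensen's inequality $\E[e^{pu_x}\mid w]\ge1$, so $\E[w^p]\le\E[\mathcal C^p]$. Also
\[ \mathcal C\le\sum_jW_{oj}e^{u_j}\le2\sum_{e\ni o}(W_e+W_eB_e)\ . \]
The first claim now follows from \eqref{ward} with $\sigma=0$.

For the second claim, shift the contour of $\int e^{(1/2+\mathrm i\rho)u}q_w(u)\,du$ by $\mathrm iy\,\mathrm{sign}(\rho)$ with $y=(1+w)^{-1/2}$. Since $\cosh u\ge1+u^2/2$, the integral is in absolute value at most
\[ e^{-y|\rho|+w(1-\cos y)}(\cos y)^{-1/2}\le3e^{-y|\rho|}\le3\,p!\,(1+w)^{p/2}|\rho|^{-p}\ . \]
Take expectations and use Lemma \ref{two}.
\end{proof}

\section{Wires with cuts}

For a wire of length $n$ and complex $\zeta$ with $0<\operatorname{Re}\zeta<1$ let
\[ \varphi_n(\zeta)=\E[e^{\zeta u_x}]\ . \]
In this section the positive constants $c,C$ and the $O$-terms depend neither on $n$ nor on the caps. We fix a number $M>1$, which will be taken sufficiently large, and put
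\[ R=|V|\operatorname{arcosh}(1+M^2)\ ,\qquad\varepsilon=\exp(-|V|M\cosh3R)\ . \]

Let $y_k=z_{(k,v_0)}$, and let $e_k$ be the edge from $(k,v_0)$ to $(k+1,v_0)$. Level $k$ is \emph{tight} if $d(z_{(k,v)},y_k)\le R$ for all $v\in V$. Gap $k$ is \emph{eligible} if
\begin{itemize}
\item the levels $k$ and $k+1$ are tight and $d(y_k,y_{k+1})\le R$,
\item all weights in the gap are at most $M$, and
\item $e_k$ is the only edge of the gap which belongs to $T$.
\end{itemize}
Given $(W,z,T)$, we declare the eligible gaps independently to be \emph{cuts}, with probabilities
\begin{equation}\label{cutprob} \varepsilon\exp\Big(\sum_{e\text{ in the gap}}W_eB_e\Big)\ . \end{equation}
These numbers lie in $[\varepsilon,1]$, because $B_e\le\cosh3R$ for the edges of an eligible gap.

Cuts divide a wire into pieces, whose contributions are as follows. For $k\ge0$ let
\begin{align*}
a_k(\zeta)&=\E[e^{\zeta u_x};\text{ no cut, level $k$ is tight}]&&\text{(given left cap, plain right cap)},\\
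m_k(\zeta)&=\E[e^{\zeta u_x};\text{ no cut, levels $0,k$ are tight}]&&\text{(two plain caps)},\\
b_k(\zeta)&=\E[e^{\zeta u_x};\text{ no cut, level $0$ is tight}]&&\text{(plain left cap, given right cap)}.
\end{align*}
For $k\ge1$ these expectations refer to wires of length $k$. For $k=0$ they refer to the left cap, the plain cap and the right cap alone, with $v_0$ in the place of the missing marked vertex. For real $\zeta$ the numbers $a_0,m_0,b_0$ are strictly positive. With both given caps we put $r_n(\zeta)=\E[e^{\zeta u_x};\text{ no cut}]$, $n\ge1$. Finally let
\[ J(\zeta)=\varepsilon\,\E[W_{e_0};\text{ all weights in gap $0$ are at most }M]\int_{d(0,z)\le R}e^{(\zeta-1)u}\,dz\ . \]
We take $M$ so large that the expectation here is positive.

\begin{lemma}\label{factor}
For $0\le k_1<\cdots<k_l<n$
\[ \E[e^{\zeta u_x};\text{ the cuts are exactly }k_1,\ldots,k_l]=a_{k_1}\,J\,\Big(\prod_{i=2}^lm_{k_i-k_{i-1}-1}\,J\Big)\,b_{n-k_l-1}\ . \]
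\end{lemma}

\begin{proof}
Removing the gaps $k_1,\ldots,k_l$ leaves $l+1$ pieces. A spanning tree which meets these gaps exactly in $e_{k_1},\ldots,e_{k_l}$ is the same as a choice of one spanning tree for each piece. The piece to the right of gap $k=k_i$ is rooted at $(k+1,v_0)$, and $(k+1,v_0)^*=(k,v_0)$. The probability \eqref{cutprob} cancels the factors $e^{-W_eB_e}$ of this gap in \eqref{joint}. We assign the tightness conditions to the adjacent pieces. What then remains of the gap is
\[ \varepsilon\,W_{e_k}1_{\{\text{all weights in the gap are at most }M\}}\,1_{\{d(y_k,y_{k+1})\le R\}}\,e^{u_{(k,v_0)}-u_{(k+1,v_0)}}\,dy_{k+1}\ . \]
Every other factor, including the probability that another gap is not a cut, involves a single piece. The weights of different pieces and gaps are independent.

Write $u_x$ as the sum of its increments over the pieces and over the edges $e_{k_i}$, and integrate from right to left. By invariance the integral over a piece does not depend on the position of its root, so it equals the corresponding $b$, $m$ or $a$. Again by invariance each of the $l$ gaps contributes $J(\zeta)$.
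\end{proof}

Write $a(t,\zeta)=\sum_ka_k(\zeta)t^k$, similarly $m,b,r$, and let $g(t,\zeta)=tJ(\zeta)m(t,\zeta)$. The lemma gives the identity of power series
\begin{equation}\label{gf} \sum_{n\ge1}\varphi_n(\zeta)t^n=r(t,\zeta)+\frac{tJ(\zeta)\,a(t,\zeta)\,b(t,\zeta)}{1-g(t,\zeta)}\ . \end{equation}
The next lemma is the central estimate. It shows that cuts are frequent even after the exponential change of measure.

\begin{lemma}\label{gap}
For every sufficiently large $M$ there are $c_0,C>0$ such that for all wires and all $0<\sigma<1$
\[ r_n(\sigma)\le Ce^{-c_0n}\varphi_n(\sigma)\ . \]
\end{lemma}

\begin{proof}
Let $\mathbf P$ be the probability measure with density $e^{\sigma u_x}/\varphi_n(\sigma)$ with respect to $\PP$. We have to bound $\mathbf P(\text{no cut})$. For odd $k$ with $1\le k\le n-2$, \emph{window} $k$ consists of gap $k$ and the vertical edges of the levels $k$ and $k+1$. There are $N=\lfloor(n-1)/2\rfloor$ windows. They are disjoint sets of bulk edges, all of the same size $N_0$. Put $\delta=1/(32N_0)$. An edge is \emph{good} if
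\[ 1/M\le W_e\le M\qquad\text{and}\qquad W_eB_e\le M\ , \]
and a window is good if all its edges are.

First we show that many windows are good. Under $\mathbf P$ the weights have the density $F(W)/\varphi_n(\sigma)$ with respect to their original distribution. Let $e$ be a bulk edge. From the two monotonicity properties in Lemma \ref{mono} and Chebyshev's association inequality,
\begin{align*}
\mathbf P(W_e<1/M\mid\text{all other weights})&\le\PP(W_e<1/M)\ ,\\
\mathbf P(W_e>M\mid\text{all other weights})&\le\E[\sqrt{W_e};W_e>M]\big/\E[\sqrt{W_e}]\ .
\end{align*}
Take $M$ so large that the sum of these bounds is at most $\delta$ for all bulk edges, and that $2e^{-M/2}\le\delta$. Let $S$ be a set of bulk edges. Then with $\mathbf P$-probability at most $\delta^{|S|}$ all weights in $S$ lie outside $[1/M,M]$. By \eqref{ward},
\[ \mathbf P(W_eB_e>M\text{ for all }e\in S\mid W)\le\delta^{|S|}\ . \]
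Summing over the subset of $S$ on which the first condition fails, we see that the probability that no edge of $S$ is good is at most $(2\delta)^{|S|}$. Consequently
\[ \mathbf P(\text{at least $N/2$ windows are not good})\le2^N(2\delta N_0)^{N/2}=2^{-N}\ . \]

Now fix $(W,z)$. The change of measure does not affect the conditional distribution of $T$ and of the cuts. Let window $k$ be good. Its edges satisfy $B_e\le M^2$, so gap $k$ meets the first two conditions of eligibility. Also the ratio of any two conductances in the window is at most $M^2e^{6R}$.

Condition on the forest $T'$ formed by the edges of $T$ outside this window, and on which gaps of the other windows are cuts. The latter events depend on $T$ only through $T'$. So each completion of $T'$ to a spanning tree has conditional probability proportional to the product of the added conductances. There are at most $2^{N_0}$ completions, all with the same number of edges. Hence each has probability at least $c_1=(2M^2e^{6R})^{-N_0}$.

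One of these completions makes gap $k$ eligible. Indeed, every component of $T'$ lies on one side of the gap and meets level $k$ or level $k+1$. Since $G$ is connected, vertical edges of level $k$ join the components on the left into a tree. The same holds on the right, and then we add $e_k$. Thus gap $k$ is a cut with conditional probability at least $c_1\varepsilon$. Applying this to the good windows one after another, we obtain
\[ \mathbf P(\text{no cut})\le2^{-N}+(1-c_1\varepsilon)^{N/2}\ . \qedhere \]
\end{proof}

For $0<\sigma<1$ define $\lambda(\sigma)=\limsup_n\varphi_n(\sigma)^{1/n}$, using two plain caps. Then $0<J(\sigma)m_0(\sigma)\le\lambda(\sigma)\le1$ by Lemma \ref{factor} and \eqref{sym}. By H\"older's inequality $\log\lambda$ is convex, hence continuous.

\begin{lemma}\label{tails}
Let $0<\sigma<1$. Then
\begin{equation}\label{root} g\big(1/\lambda(\sigma),\sigma\big)=1\ . \end{equation}
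Moreover there is a constant $C=C(\sigma)$ such that, for all caps and all $k$, each of $a_k(\sigma)$, $m_k(\sigma)$, $b_k(\sigma)$, $r_k(\sigma)$ is at most $Ce^{-c_0k}\lambda(\sigma)^k$.
\end{lemma}

\begin{proof}
We omit $\sigma$ from the notation. For two plain caps the series $a,m,b,r$ converge for $|t|<e^{c_0}/\lambda$ by Lemma \ref{gap}. For positive $t$ in this range, the series \eqref{gf} converges if and only if $g(t)<1$. Its radius of convergence is $1/\lambda$, and $g$ is continuous. This proves \eqref{root}.

By \eqref{root} the coefficients of $1/(1-g(t/\lambda))$ form a renewal sequence, so they are at most $1$. By Lemma \ref{gap} there is an $n_0$ with $r_n\le\varphi_n/2$ for $n\ge n_0$ and all caps. For $n<n_0$ we use $\varphi_n\le1$. Thus \eqref{gf} yields for all $n$
\begin{equation}\label{gron} \lambda^{-n}\varphi_n\le C+C\Big(\sum_{k<n}\lambda^{-k}a_k\Big)\Big(\sum_{k<n}\lambda^{-k}b_k\Big)\ . \end{equation}
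Suppose that the right cap is plain. Then the second sum is bounded, by the first paragraph. Also $a_0\le1$ and $a_k\le Ce^{-c_0k}\varphi_k$ for $k\ge1$. The discrete Gronwall inequality now shows that $\lambda^{-n}\varphi_n$ is bounded, uniformly in the left cap. This gives the claim for $a_k$ and $m_k$. The same argument with a plain left cap gives it for $b_k$. Then \eqref{gron} shows that $\varphi_n\le C\lambda^n$ for all caps, and the claim for $r_k$ follows from Lemma \ref{gap}.
\end{proof}

\begin{lemma}\label{pole}
Let $0<\sigma<1$. There is a complex disc around $\sigma$ to which $\lambda$ extends analytically and on which
\begin{equation}\label{main} \varphi_n(\zeta)=A(\zeta)\lambda(\zeta)^n+O\big(e^{-cn}\lambda(\sigma)^n\big)\ . \end{equation}
The function $A$ is analytic, with $|A(\zeta)|\le C$ and $A(\sigma)\ge c\,a_0(\sigma)b_0(\sigma)$. For every $\delta>0$, with constants depending on $\delta$,
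\begin{equation}\label{away} \sup_{|\rho|\ge\delta}|\varphi_n(\sigma+\mathrm i\rho)|=O\big(e^{-cn}\lambda(\sigma)^n\big)\ . \end{equation}
Finally, $(\log\lambda)''(\sigma)>0$.
\end{lemma}

\begin{proof}
Put $t_0=1/\lambda(\sigma)$, and choose $\alpha>0$ with $\lambda(\sigma\pm\alpha)\le e^{c_0/2}\lambda(\sigma)$. For $|\operatorname{Re}\zeta-\sigma|\le\alpha$ we have $|a_k(\zeta)|\le a_k(\sigma-\alpha)+a_k(\sigma+\alpha)$, and likewise for $m_k,b_k,r_k$. By Lemma \ref{tails} the functions $a,m,b,r$ are therefore analytic and bounded on
\[ |t|<e^{c_0/4}t_0\ ,\qquad|\operatorname{Re}\zeta-\sigma|<\alpha\ , \]
uniformly in the caps. The function $g$ does not depend on the caps.

The series $g(\cdot,\sigma)$ has non-negative coefficients, and the coefficient of $t$ is positive. By \eqref{root}, $t_0$ is a simple zero of $1-g(\cdot,\sigma)$ and its only zero in $|t|\le t_0$. It is then the only zero in $|t|\le t_1$ for some $t_1>t_0$. By Rouch\'e's theorem and the implicit function theorem, for $\zeta$ near $\sigma$ the function $1-g(\cdot,\zeta)$ has exactly one zero in this disc, depending analytically on $\zeta$, and it is bounded away from $0$ on $|t|=t_1$. For real $\zeta$ the zero is $1/\lambda(\zeta)$ by \eqref{root}, and this defines the extension of $\lambda$. The residue theorem applied to \eqref{gf} gives \eqref{main} with
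\[ A(\zeta)=\frac{J(\zeta)\,a(t,\zeta)\,b(t,\zeta)}{\partial_tg(t,\zeta)}\bigg|_{t=1/\lambda(\zeta)}\ . \]
The bounds on $A$ follow from this formula.

Next, $\rho\mapsto J(\sigma+\mathrm i\rho)/J(\sigma)$ is the characteristic function of a distribution with a density. On $|\rho|\ge\delta$ its modulus is bounded by a number smaller than $1$. As $|m(t,\sigma+\mathrm i\rho)|\le m(|t|,\sigma)$, there is a $t_2>t_0$ such that $|g(t,\sigma+\mathrm i\rho)|\le1-c$ for $|t|\le t_2$ and $|\rho|\ge\delta$. Cauchy's estimate gives \eqref{away}.

By \eqref{root} there is a random pair $(N,Y)$ with values in $\mathbb N\times\R$ and
\[ \mathbf E[t^Ne^{(\zeta-\sigma)Y}]=g(tt_0,\zeta)\ . \]
It has exponential moments. Because of the factor $J$, we can write $Y=Y'+Y''$, where $Y'$ has a density and is independent of $(N,Y'')$. Differentiating $g(1/\lambda(\zeta),\zeta)=1$ twice at $\sigma$, we get
\[ (\log\lambda)''(\sigma)\,\mathbf E[N]=\mathbf E\big[\big(Y-(\log\lambda)'(\sigma)N\big)^2\big]>0\ . \qedhere \]
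\end{proof}

\section{Proofs of Theorems 1.1, 1.2 and 1.3}

By \eqref{sym} we have $\lambda(\sigma)=\lambda(1-\sigma)\le1$, and by Lemma \ref{pole} the function $\log\lambda$ is strictly convex. Thus $\lambda$ has its strict minimum at $\frac12$. Put
\[ \gamma=\lambda(\tfrac12)<1\ ,\qquad\kappa=\sqrt{(\log\lambda)''(\tfrac12)}\ ,\qquad\theta=A(\tfrac12)\kappa^{-3}\ , \]
and $\chi_n(\rho)=\varphi_n(\frac12+\mathrm i\rho)$.

\begin{lemma}\label{laplace}
For every even $k\ge0$
\[ \int\rho^k|\chi_n(\rho)|\,d\rho=O\big(\gamma^nn^{-(k+1)/2}\big)\ . \]
For $k=0,2$ and every bounded continuous function $\psi$
\[ \frac{(\kappa^2n)^{(k+1)/2}}{\gamma^n\sqrt{2\pi}}\int\rho^k\psi(\rho)\chi_n(\rho)\,d\rho\ \to\ A(\tfrac12)\psi(0)\ . \]
\end{lemma}

\begin{proof}
We have $\lambda(\frac12+\mathrm i\rho)=\gamma\exp(-\kappa^2\rho^2/2+O(|\rho|^3))$ as $\rho\to0$. Choose $\delta>0$ such that for $|\rho|\le\delta$ formula \eqref{main} applies and $|\lambda(\frac12+\mathrm i\rho)|\le\gamma e^{-\kappa^2\rho^2/4}$. For the integrals over $|\rho|\le\delta$ both claims follow by the substitution $\rho=v/(\kappa\sqrt n)$ and dominated convergence.

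By \eqref{away} the range $\delta<|\rho|\le e^{\alpha n}$ contributes $O(\gamma^ne^{-cn})$, if $\alpha>0$ is small enough. By Lemma \ref{mom} the range $|\rho|>e^{\alpha n}$ contributes $O(e^{-\alpha(p-k-1)n})$, which is $O(\gamma^{2n})$ for large $p$.
\end{proof}

By Lemma \ref{two}, $\chi_n$ is the Fourier transform of the even continuous function $u\mapsto\E[e^{u/2}q_{w_n}(u)]$. Fourier inversion gives
\begin{equation}\label{inv} \E\big[\sqrt{w_n}\,e^{-w_n(\cosh u-1)}\big]=\frac1{\sqrt{2\pi}}\int\cos(\rho u)\,\chi_n(\rho)\,d\rho\ . \end{equation}
By Lemma \ref{mom} we may differentiate any number of times under the expectation and the integral.

\begin{proof}[Proof of Theorem \ref{local}]
Consider the finite measures
\[ \bar\nu_n(dw)=\gamma^{-n}n^{3/2}\,w^{3/2}\,\PP(w_n\in dw)\ . \]
For $t=\cosh u-1$, one differentiation of \eqref{inv} yields
\begin{equation}\label{lt} \int e^{-tw}\,\bar\nu_n(dw)=\frac u{\sinh u}\cdot\frac{n^{3/2}}{\gamma^n\sqrt{2\pi}}\int\rho^2\,\frac{\sin\rho u}{\rho u}\,\chi_n(\rho)\,d\rho\ . \end{equation}
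By continuity this includes $u=0$. By Lemma \ref{laplace} the right-hand side tends to $\theta u/\sinh u$. From $K_0(w)=\int_0^\infty e^{-w\cosh v}dv$ we get
\[ \int_0^\infty e^{-tw}e^{-w}K_0(w)\,dw=\int_0^\infty\frac{dv}{\cosh u+\cosh v}=\frac u{\sinh u}\ . \]
By the continuity theorem for Laplace transforms, $\bar\nu_n$ converges weakly to $\theta w^{3/2}\nu(dw)$. It remains to show that small and large $w$ contribute little to $\int w^{-3/2}|f(w)|\,\bar\nu_n(dw)$, uniformly in $n$.

By Lemma \ref{laplace} the expression \eqref{lt} is at most $Cu/\sinh u$ for all $n$ and $u$. The choice $t=2^j$, $j\ge1$, gives $\bar\nu_n((0,2^{-j}])\le Cj2^{-j}$. Therefore
\[ \int_{(0,2^{-l}]}w^{\sigma-3/2}\,\bar\nu_n(dw)\le C\sum_{j\ge l}j\,2^{-j(\sigma-1/2)}\ , \]
which tends to $0$ as $l\to\infty$, since $\sigma>\frac12$.

For $k\ge1$ the derivative of order $2k$ of $e^{-w(\cosh u-1)}$ at $u=0$ is a polynomial in $w$ of degree exactly $k$ without constant term. The same derivative of the right-hand side of \eqref{inv} is $O(\gamma^nn^{-3/2})$ by Lemma \ref{laplace}. Induction on $k$ gives $\E[w_n^{k+1/2}]=O(\gamma^nn^{-3/2})$. So every moment of $\bar\nu_n$ is bounded in $n$, which settles the large values of $w$.

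This proves the first statement. The second one follows from it and from formula \eqref{cond} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
Let $\xi,\xi'$ be independent exponential random variables with parameters $h,h'$, independent of the process. Transmission means that $\ell_x$ reaches $\xi'$ before $\ell_o$ reaches $\xi$. In the time scale described after \eqref{mu} these thresholds become $(1+\xi')^2-1$ and $(1+\xi)^2-1$. Hence $\mathcal T_n$ is determined by $\xi$, $\xi'$ and the time-changed process observed only while it is in $\{o,x\}$.

Given $(W,u)$, the time-changed process has the rates $\frac12c_{ij}e^{-2u_i}$. Observed in $\{o,x\}$ it is thus a two-state Markov process with rate $\frac12\mathcal C=\frac12w_ne^{u_x}$ from $o$ to $x$ and rate $\frac12\mathcal Ce^{-2u_x}=\frac12w_ne^{-u_x}$ from $x$ to $o$. By Lemma \ref{two} its distribution given $w_n$ is that of the time-changed VRJP on a single edge of weight $w_n$. Therefore
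\begin{equation}\label{cond} \PP(\mathcal T_n\mid w_n)=f_{h,h'}(w_n)\ . \end{equation}
The transmission probability of the two-state process is continuous in its rates, so $f_{h,h'}$ is continuous by dominated convergence. Also $0<f_{h,h'}(w)\le w/(w+h)$, because the process has to leave $o$ before it is killed there. Now apply the first statement of Theorem \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regimes}]
The statements on $\lambda$ and on $\E[e^{\sigma u_x}]$ follow from Lemma \ref{pole} and \eqref{sym}. The case $\sigma>\frac12$ of the second formula is contained in Theorem \ref{local}. From \eqref{inv} with $u=0$ and Lemma \ref{laplace},
\[ \E[\sqrt{w_n}]\sim A(\tfrac12)\kappa^{-1}\gamma^nn^{-1/2}\ . \]
Now let $0<\sigma<\frac12$. We have
\[ \int e^{\sigma u}q_w(u)\,du=\sqrt{2w/\pi}\,e^wK_{1/2-\sigma}(w)=\frac{\Gamma(\frac12-\sigma)}{2^\sigma\sqrt\pi}\,w^\sigma+O(w^{1-\sigma}) \]
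uniformly in $w>0$. For $w\le1$ this is the expansion of the Bessel function at $0$, and for $w\geq1$ it holds because the integral is at most $1$. Take expectations at $w=w_n$. The left-hand side gives $\varphi_n(\sigma)\sim A(\sigma)\lambda(\sigma)^n$. The error term gives $O(\gamma^nn^{-3/2})$ by Theorem \ref{local}. Since $\gamma<\lambda(\sigma)$, the claim follows.
\end{proof}

\section{Proof of Theorem 1.4}

We first express the escape probability through the effective weight. On a finite connected graph let $W_o=\sum_jW_{oj}$. For $y\ge1$ let $W^y$ arise from $W$ by multiplying the weights of the edges at $o$ by $y$.

\begin{lemma}\label{esc}
For $x\ne o$
\[ \PP^W(\text{$x$ is reached before the first return to $o$})=\int_1^\infty e^{-(y-1)W_o}\,\E^{W^y}[w]\,\frac{dy}y\ . \]
\end{lemma}

\begin{proof}
Given $u$, the probability in question is $\mathcal C/c_o$ with $c_o=\sum_jc_{oj}$. Write
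\[ \frac1{c_o}=\int_1^\infty y\,e^{-(y^2-1)c_o/2}\,dy\ . \]
For fixed $y$ put $u_i'=u_i+\log y$ for $i\ne o$. All conductances of $(W^y,u')$ are $y^2$ times those of $(W,u)$. Hence $\sqrt D\prod_{i\ne o}e^{-u_i}$ is unchanged, and $\mathcal C$ is multiplied by $y^2$. Moreover
\[ yW_{oj}\cosh u_j'=W_{oj}\cosh u_j+\tfrac12(y^2-1)c_{oj}\ . \]
So \eqref{mu} gives $e^{-(y^2-1)c_o/2}\mu^W(du)=e^{-(y-1)W_o}\mu^{W^y}(du')$, and
\[ \E^W[\mathcal C/c_o]=\int_1^\infty e^{-(y-1)W_o}\,\E^{W^y}[\mathcal C]\,\frac{dy}y\ . \]
Finally $\E^{W^y}[\mathcal C]=\E^{W^y}[we^{u_x}]=\E^{W^y}[w]$ by Lemma \ref{two}.
\end{proof}

For $L\ge0$ let $P_{n,L}$ be the probability in Theorem \ref{escape} for the graph formed by the levels $k\ge-L$. Unvisited vertices have local time $0$. So we may delete the levels beyond $n$ and contract level $n$ to a single vertex $x$ without changing $P_{n,L}$.

Average Lemma \ref{esc} over the weights. The vector of weights at $o$ is then distributed according to the measure
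\[ \E\int_1^\infty1_{\{(yW_e)_{e\ni o}\in\,\cdot\,\}}\,e^{-(y-1)W_o}\,\frac{dy}y\ . \]
Its total mass $Z$ satisfies $0<Z\le\E[\log(1+1/W_o)]<\infty$. Under this measure the $p$-th power of the sum of the weights has the integral $\E\int_0^\infty e^{-v}(W_o+v)^{p-1}dv$, which is finite for $p\ge1$. Let $\E'$ be the expectation for which the weights at $o$ follow the normalized measure, independently of the other weights, which keep their distribution. Then
\[ P_{n,L}=Z\,\E'[w]\ . \]
Under $\E'$, for $n\ge3$, our graph is a wire of length $n-2$. Its left cap consists of the levels $-L,\ldots,1$, and its right cap of level $n-1$ together with $x$. Let $A_L$ be the corresponding value of $A(\frac12)$. Theorem \ref{local} with $f(w)=w$ gives
\begin{equation}\label{half} P_{n,L}\ \sim\ Z\,A_L\,\kappa^{-3}\,\gamma^{n-2}n^{-3/2}\int w\,\nu(dw)\ . \end{equation}
The case $L=0$ is the claim for $\mathbb N_0\times G$.

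For $\mathbb Z\times G$ we let $L\to\infty$. For $L\ge1$ neither $Z$ nor the distribution of the weights at $o$ depends on $L$. By Lemma \ref{pole} the numbers $A_L$ are bounded above. They are also bounded away from $0$. To see this, consider the left cap alone. By \eqref{ward} with $\sigma=0$ we may choose $M$, independently of $L$, so large that with probability at least $\frac12$ all edges with both ends in the levels $0$ and $1$ are good, in the sense of the proof of Lemma \ref{gap}. On this event level $1$ is tight and $|u_{(1,v_0)}|\le R$. Hence $a_0(\frac12)\ge\frac12e^{-R/2}$, and Lemma \ref{pole} gives the lower bound. Consequently $A_L$ converges along a subsequence to some $0<A_\infty<\infty$.

Let $L_n\to\infty$ run within this subsequence. Then \eqref{half} holds for $P_{n,L_n}$ with $A_\infty$ in the place of $A_L$. Indeed, the caps enter the proofs of Lemma \ref{laplace} and Theorem \ref{local} only through Lemmas \ref{mom} and \ref{pole}. The bounds of these lemmas are uniform in $L$, and the functions $A(\zeta)$ are equicontinuous at $\frac12$, being analytic and uniformly bounded on a fixed disc.

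Now let $P_n$ be the probability in Theorem \ref{escape} for $\mathbb Z\times G$. The processes defining $P_n$ and $P_{n,L}$ can be coupled until they reach level $-L$. So $|P_n-P_{n,L}|$ is at most the probability of reaching level $-L$ before level $n$ and before the return to $o$. By A1 the distribution of the weights is invariant under the reflection $k\mapsto-k$. It follows that
\[ |P_n-P_{n,L}|\le P_{L,n}\ . \]
For fixed $n$ the right-hand side tends to $0$ as $L\to\infty$, by \eqref{half}. We may therefore choose $L_n$ such that $|P_n-P_{n,L_n}|\le\gamma^{2n}$. Then $P_n\sim P_{n,L_n}$, and the theorem is proved. \qed

\begin{thebibliography}{99}

\bibitem{abkv} V.I. Afanasyev, Ch. B\"oinghoff, G. Kersting and V.A. Vatutin. Conditional limit theorems for intermediately subcritical branching processes in random environment. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014), 602--627.

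\bibitem{bhs} R. Bauerschmidt, T. Helmuth and A. Swan. Dynkin isomorphism and Mermin--Wagner theorems for hyperbolic sigma models and recurrence of the two-dimensional vertex-reinforced jump process. {\em Ann. Probab.} 47 (2019), 3375--3396.

\bibitem{civ} M. Campanino, D. Ioffe and Y. Velenik. Ornstein--Zernike theory for finite range Ising models above $T_c$. {\em Probab. Theory Related Fields} 125 (2003), 305--349.

\bibitem{dv} B. Davis and S. Volkov. Continuous time vertex-reinforced jump processes. {\em Probab. Theory Related Fields} 123 (2002), 281--300.

\bibitem{dmr} M. Disertori, F. Merkl and S.W.W. Rolles. Localization for a nonlinear sigma model in a strip related to vertex reinforced jump processes. {\em Comm. Math. Phys.} 332 (2014), 783--825.

\bibitem{ds} M. Disertori and T. Spencer. Anderson localization for a supersymmetric sigma model. {\em Comm. Math. Phys.} 300 (2010), 659--671.

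\bibitem{dsz} M. Disertori, T. Spencer and M.R. Zirnbauer. Quasi-diffusion in a 3D supersymmetric hyperbolic sigma model. {\em Comm. Math. Phys.} 300 (2010), 435--486.

\bibitem{gkv} J. Geiger, G. Kersting and V.A. Vatutin. Limit theorems for subcritical branching processes in random environment. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} 39 (2003), 593--620.

\bibitem{lw} G. Letac and J. Weso{\l}owski. Multivariate reciprocal inverse Gaussian distributions from the Sabot--Tarr\`es--Zeng integral. {\em J. Multivariate Anal.} 175 (2020), 104559.

\bibitem{mr05} F. Merkl and S.W.W. Rolles. Edge-reinforced random walk on a ladder. {\em Ann. Probab.} 33 (2005), 2051--2093.

\bibitem{mr09} F. Merkl and S.W.W. Rolles. Edge-reinforced random walk on one-dimensional periodic graphs. {\em Probab. Theory Related Fields} 145 (2009), 323--349.

\bibitem{nu} E. Nummelin. A splitting technique for Harris recurrent Markov chains. {\em Z. Wahrsch. Verw. Gebiete} 43 (1978), 309--318.

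\bibitem{po} R. Poudevigne-Auboiron. Monotonicity and phase transition for the VRJP and the ERRW. {\em J. Eur. Math. Soc.} 26 (2024), 789--816. arXiv:1911.02181.

\bibitem{ro} S.W.W. Rolles. On the recurrence of edge-reinforced random walk on $\mathbb Z\times G$. {\em Probab. Theory Related Fields} 135 (2006), 216--264.

\bibitem{st} C. Sabot and P. Tarr\`es. Edge-reinforced random walk, vertex-reinforced jump process and the supersymmetric hyperbolic sigma model. {\em J. Eur. Math. Soc.} 17 (2015), 2353--2378.

\bibitem{stz} C. Sabot, P. Tarr\`es and X. Zeng. The vertex reinforced jump process and a random Schr\"odinger operator on finite graphs. {\em Ann. Probab.} 45 (2017), 3967--3986.

\bibitem{sz} C. Sabot and X. Zeng. A random Schr\"odinger operator associated with the vertex reinforced jump process on infinite graphs. {\em J. Amer. Math. Soc.} 32 (2019), 311--349.

\bibitem{z91} M.R. Zirnbauer. Fourier analysis on a hyperbolic supermanifold with constant curvature. {\em Comm. Math. Phys.} 141 (1991), 503--522.

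\bibitem{z92} M.R. Zirnbauer. Super Fourier analysis and localization in disordered wires. {\em Phys. Rev. Lett.} 69 (1992), 1584--1587.

\end{thebibliography}
\end{document}
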